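\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\begin{document}
\title{Exact correction to scaling in the zero temperature solution of the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the zero temperature Parisi order parameter $q(a)$, $a=x/T$, of the Sherrington-Kirkpatrick model approaches Pankov's scaling solution. We prove that $a^2[1-q(a)]$ increases strictly to the scaling constant $c$, and that $q(a)=1-ca^{-2}+Ba^{1-\lambda}[1+o(1)]$ with $B>0$. A duality $\lambda\leftrightarrow3-\lambda$ of the linearized Parisi equations identifies $\lambda$ with the stability exponent that Pankov estimated as $5.41$. We show that this exponent is real and simple, that no complex exponent precedes it, and that $5<\lambda<3+2\sqrt2$. The leading correction is therefore a noninteger power, and $q(a)$ has no expansion in powers of $1/a$. The proof uses no numerical input.
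\end{abstract}
\maketitle

The Parisi solution \cite{parisi,talagrand} of the Sherrington-Kirkpatrick (SK) model \cite{sk} is exact, but its order parameter $q(x)$ is known only implicitly. As $T\to0$ it becomes a function $q(a)$ of $a=x/T$, whose tail describes the low energy sector. A tail $1-q\propto a^{-2}$ already appears in the Parisi-Toulouse approximation \cite{pat}. Pankov \cite{pankov} found a scale invariant solution of the Parisi equations with $1-q=c/a^2$, $c=0.4108\ldots$ He gave numerical evidence that the full solution flows to it for $T\ll x\ll1$, with the influence of the boundary at $x\sim1$ decaying as $x^\lambda$, $\lambda\approx5.41$. This solution underlies later work on the low temperature phase \cite{mp,cdd,dcl}.

That analysis leaves open what happens at $T=0$ and finite $a$. There the term $x^\lambda$ vanishes, and the deviation from scaling comes from the opposite boundary, $a\sim1$. Calculations with many steps of replica symmetry breaking have been fitted by functions analytic in $1/a$, which give $q=1-0.41a^{-2}+O(a^{-4})$ \cite{os,osch}. On the rigorous side, Lopatto \cite{lopatto} proved continuous replica symmetry breaking for all $0<T<1$. Chen \cite{chen} proved it at $T=0$ (see also Ref.~\cite{openai}) and showed that $T^2<1-q_{\rm EA}<2T^2$. These theorems do not give the tail of $q(a)$.

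Here we obtain the tail together with its exact leading correction. The main difficulty is to show that the slowest mode allowed by linear theory is present in the true solution, since its amplitude is set far from the scaling region. We do this by a positivity argument. The rate of change of $a\sqrt{1-q}$ obeys a renewal equation with a positive kernel and a nonnegative source, so the slowest mode cannot cancel.

\emph{Model.} The Hamiltonian is $H=\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with $\sigma_i=\pm1$, independent centered Gaussian couplings of variance $1/N$, and no external field. For a nonnegative, nondecreasing, integrable function $a(q)$ on $[0,1)$, let
\begin{equation}
\partial_q\phi+\tfrac12\left[\partial_y^2\phi+a(\partial_y\phi)^2\right]=0,\qquad \phi(1,y)=|y|,\qquad
\mathcal P[a]=\phi(0,0)-\tfrac12\int_0^1qa\,dq .
\end{equation}
The frozen field $y$ is a diffusion started at $0$, with unit variance rate and drift $am$, where $m=\partial_y\phi$. Let $\Gamma(q)$ be the mean of $m^2$ at level $q$. We use the following known results.

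The ground state energy per spin is $-\min\mathcal P$ \cite{ac}. The functional is convex, its first variation is $\frac12\int(\Gamma-q)\,\delta a\,dq$, and its minimizer is unique \cite{chl}. Hence any $a$ with $\Gamma(q)\equiv q$ is the minimizer. The minimizer is the limit of $x(q)/T$ \cite{acz}, and it is smooth with $a(0)=0$ (Theorem 1.3 of Ref.~\cite{chen}). We denote its inverse by $q(a)$. For general $a$, the function $m$ increases strictly in $y$ from $-1$ to $1$. Away from $q=1$ its $y$ derivatives are bounded and depend continuously on $a\in L^1$ (Sec.~3.1 of Ref.~\cite{chen}).

We shall prove three statements.

(I) The product $a^2[1-q(a)]$ increases strictly from $0$ to the constant $c$ of the scaling solution. In particular, $1-q(a)<c/a^2$ for every $a>0$.

(II) The exponents of the linearized scaling equations, that is, the roots of $K(-\lambda/2)=0$ with $K$ given in Eq.~(\ref{K}), are symmetric under $\lambda\to3-\lambda$. The smallest positive one, from now on called $\lambda$, is simple and satisfies
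\begin{equation}
5<\lambda<3+2\sqrt2 . \label{bounds}
\end{equation}
Apart from $\lambda$ and $3-\lambda$, no real or complex exponent has its real part in $[3-\lambda,\lambda]$.

(III) There is a constant $0<B<\infty$ such that, as $a\to\infty$,
\begin{equation}
q(a)=1-\frac{c}{a^2}+\frac{B+o(1)}{a^{\lambda-1}},\qquad
\frac{a^3}{2}\frac{dq}{da}=c-\frac{\lambda-1}{2}\,\frac{B+o(1)}{a^{\lambda-3}} . \label{main}
\end{equation}

\emph{Scaling variables.} Put $s=-\ln(1-q)$, $z=ye^{s/2}$ and $g(s)=a\sqrt{1-q}$. The variable called $z$ in Ref.~\cite{pankov} is our $gz$. We refer to $s$ as time, and write a dot for $\partial_s$ and a prime for $\partial_z$. All functions are even or odd in $z$, so inequalities and integrals refer to $z>0$. With $p$ the density of $|z|$, the Parisi equations read
\begin{equation}
-\dot m=\tfrac12m''+Am',\qquad \dot p=\tfrac12p''-(Ap)',\qquad A=z/2+gm . \label{flow}
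\end{equation}
Let $\chi=m'$, $\chi_0=\chi(s,0)$ and $\av F=\int pF\,dz$. Equations (\ref{flow}) give
\begin{equation}
\begin{gathered}
\partial_s\av{1-m^2}=-\av{\chi^2},\qquad
\partial_s\av\chi=-\tfrac12\av\chi-g\av{\chi^2},\\
\partial_s\av{\chi^2}=-\av{\chi^2}+2(R-g)\av{\chi^3},\qquad R=\frac{\av{\chi'^2}}{2\av{\chi^3}} .
\end{gathered}\label{moments}
\end{equation}
Thus $\Gamma$ is linear in $q$ exactly when $g=R$, a relation due to Sommers and Dupont \cite{sd}.

Let $\cC$ be the set of nondecreasing functions $g:[0,\infty)\to[0,3]$. We will show that $g\mapsto R$ maps $\cC$ into itself. By continuity it suffices to consider \emph{regular} $g\in\cC$, which are smooth, zero near $s=0$ and constant for large $s$. Define
\[
b=\dot m/\chi,\qquad v=-\chi'/\chi=z+2gm+2b,\qquad D=v-gm,\qquad W=gm-p'/p,\qquad \vartheta=\dot g+g/2 .
\]
The equation for $p$ becomes
\begin{equation}
\dot W=\tfrac12W''-\tfrac12(W^2+zW)'+\vartheta m, \label{W}
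\end{equation}
with $W=z/(e^s-1)$ as long as $g=0$.

We describe a solution of the linearized equations, with $\delta g=f(s)$, by
\[
\beta=\delta m/\chi,\qquad \eta=\beta',\qquad \Omega=\eta\sqrt\chi,\qquad j=\delta W-fm .
\]
Substitution in Eqs.~(\ref{flow}) and (\ref{W}) gives
\begin{align}
-\dot\beta&=\tfrac12\beta''-(v-A)\beta'-\beta/2+fm, \label{beta}\\
-\dot\eta&=\tfrac12\eta''-(v-A)\eta'-(1+g\chi+2b')\eta+f\chi, \label{eta}\\
-\dot\Omega&=\tfrac12\Omega''-b\Omega'-\left(\tfrac34+\tfrac12g\chi+\tfrac18v^2+2b'\right)\Omega+f\chi^{3/2}, \label{Omega}\\
\cL j&=\vartheta\chi\beta-fS, \label{j}
\end{align}
where $\cL j=\dot j-\frac12j''+[(W+z/2)j]'$ and $S=\chi D+(Wm)'$. We also record the identities
\begin{equation}
\cL W=\vartheta m+WW',\qquad \cL W'=\vartheta\chi-W'/2,\qquad \cL m=S+m/2,\qquad \cL(gm)=\vartheta m+gS . \label{ident}
\end{equation}
The comparison principle will be applied to solutions of at most polynomial growth, with drifts of at most linear growth and with zeroth order growth rates bounded above.

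The time derivative of $(g,m,p)$ is itself a linearized solution, with $f=\dot g$ and $\beta=b$. For regular $g$ it has $b=0$ at large $s$, by scale invariance. Put $d(s)=g(\infty)-g(s)$. Parabolic smoothing bounds the $z$ derivatives of $m$ uniformly on $\cC$. Equation (\ref{beta}) and its successive derivatives then give
\begin{equation}
0\le b\le d,\qquad b'\ge0,\qquad |\partial_z^nb|\le C_nd . \label{bbounds}
\end{equation}
Consequently $v$ is increasing, $v\ge2gm$, and $\chi\le\chi_0e^{-z^2/2}$. Since $\partial\chi/\partial m=-v$, the function $\chi$ is concave in $m$. Also $\dot\chi_0=\chi_0b'(s,0)\ge0$. Comparison in Eq.~(\ref{W}) and in its first two derivatives gives
\begin{equation}
0\le W-\frac{z}{e^s-1}\le gm,\qquad W'\ge0,\qquad W''\le0 . \label{Wbounds}
\end{equation}

Call a perturbation \emph{admissible} at time $s$ if $\Omega\ge0$ and $\Omega'\le0$. By Eq.~(\ref{Omega}), $\Omega'$ obeys a linear backward equation with source
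\begin{equation}
-\left[\tfrac14v(1+2b')+2b''\right]\Omega+f(\chi^{3/2})' . \label{source}
\end{equation}
For $\beta=b$ we have $b''=\Omega'/\sqrt\chi+vb'/2$. The source is then nonpositive apart from the term $-2b'\Omega'$, which does not affect the comparison principle. Hence $b$ is admissible at all times, that is, $b''\le vb'/2$.

The function $W$, its shape properties, and the use of $m$ as a coordinate also appear in Ref.~\cite{lopatto}. Admissibility is the analog, for a general perturbation, of the inequality (S3) proved there for the evolution in $q$.

\emph{Positivity of the response.} We compute $\delta R$ by varying at fixed $m$. Then $z$ moves by $-\beta$, and the variations of $\chi$, $\chi'$ and $dz$ are $\chi\eta$, $2\chi'\eta+\chi\eta'$ and $-\eta\,dz$. The variation $n$ of $\ln p$ satisfies
\begin{equation}
n'=-j+\beta W'+\eta(W-gm). \label{n}
\end{equation}
Let $F=\chi^2(v^2-2R\chi)$, $G=\int_z^\infty pF$ and $\Delta=p\chi^2v-G$. The definition of $R$ gives $G(0)=0$. Integrating by parts,
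\begin{align}
2\av{\chi^3}\,\delta R&=\int p\left[nF+\eta(\chi'^2+2F)+2\chi\chi'\eta'\right]
=\int\left[Gn'+p\chi^2v^2\eta-2\Delta\eta'\right] \label{dR0}\\
&=\int G\left[\beta W'+\eta(W+gm)-j+(z+2b)\eta\right]-2\int\frac{\Delta\,\Omega'}{\sqrt\chi}. \label{dR}
\end{align}

Both weights are nonnegative. For $G$, which is strictly positive, this holds because $F$ changes sign once, from negative to positive. For $\Delta$, write $\Delta'=p\chi^2Y$ with $Y=v'-2R\chi-v(D+W)$. At a zero of $Y$ we have $2R\chi\le v'$. We also know that $D+W\ge v/2$, $(D+W)'\ge1+g\chi+2b'$ and $v''\le v(b'-2g\chi)$. At such a zero, therefore,
\[
Y'=v''+2R\chi v-v'(D+W)-v(D+W)'\le-v\left(\tfrac12+2g\chi\right)<0 .
\]
So $\Delta$ first increases and then decreases. It vanishes at $0$ and at $\infty$, and hence $\Delta\ge0$.

It remains to control $j$, which depends on all earlier times. Given $\beta$ at time $s$, continue it backward by Eq.~(\ref{beta}) with $f=0$. Then solve $\cL j=\vartheta\chi\beta$ forward from zero initial data, and call the result at time $s$ $\cJ_s\beta$. The central estimate is that, for admissible $\beta$,
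\begin{equation}
0\le\cJ_s\beta\le\beta W'+\eta(W+gm). \label{key}
\end{equation}
The lower bound is immediate. By superposition it suffices to prove the upper bound when $\Omega=1$ for $z<z_0$ and $\Omega=0$ for $z>z_0$. We use a different supersolution for each range.

First, at a time $r\le s$ we have $\beta\le\beta_0e^{-(s-r)/2}$, where $\beta_0=\beta(s,z_0)$. By Eq.~(\ref{ident}), $\beta_0e^{-(s-r)/2}W'$ is a supersolution for $j$. Thus $\cJ_s\beta\le\beta_0W'$, which is Eq.~(\ref{key}) for $z>z_0$.

Second, bounding the concave function $\chi(m)$ from below by its chord gives, at time $s$,
\[
\beta\le\int_0^m\chi^{-3/2}\,dm\le\frac{2m}{\chi_0\sqrt\chi}.
\]
At earlier times $\delta m=\chi\beta$ is annihilated by $-\partial_s-\frac12\partial_z^2-A\partial_z-g\chi$. This operator maps $m\sqrt\chi$ to
\[
m\sqrt\chi\left[\tfrac14+\tfrac18v^2+\frac{\chi v}{2m}-\tfrac12g\chi\right]\ge0 .
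\]
Since $\chi_0$ is nondecreasing in time, we obtain $\chi\beta\le2m\sqrt\chi/\chi_0(s)\le2m/\sqrt{\chi_0(s)}$ for all $r\le s$. By Eq.~(\ref{ident}), $\cL(W+gm)\ge2\vartheta m$. Thus $\cJ_s\beta\le(W+gm)/\sqrt{\chi_0}$, which implies Eq.~(\ref{key}) for $z<z_0$.

Let $k(s,r)$ be the value of $\delta R(s)$ caused by a unit impulse of $f$ at time $r$. The impulse gives $\beta=0$ after $r$, and $\beta=m$ just before $r$, which is admissible. At time $r$ the function $j$ jumps by $-S$. By Eq.~(\ref{key}), its value after the jump is
\begin{equation}
\cJ_rm-S\le-(z+2b)\chi<0 . \label{impulse}
\end{equation}
It stays negative afterwards, so Eq.~(\ref{dR}) gives $k(s,r)>0$ for $r<s$.

For $r>s$, Eqs.~(\ref{dR}) and (\ref{key}) give $k(s,r)\ge0$ provided that the perturbation is still admissible at time $s$. By Eq.~(\ref{source}) and $v\ge z$, this is so if $|b'''|\le1/8$ between $s$ and $r$. In view of Eq.~(\ref{bbounds}),
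\begin{equation}
k(s,r)\ge0\quad\text{for all $r$, once $d(s)$ is small enough.} \label{kpos}
\end{equation}

\emph{Monotonicity of the Parisi solution.} We apply these results to the time derivative. Write $\dot W-\dot gm=\cJ_sb+Q$. By linearity and Eq.~(\ref{impulse}),
\begin{equation}
\cL Q=\dot g\,(\cJ_sm-S)\le-\dot g\,z\chi . \label{Q}
\end{equation}
For regular $g$ and small $s$ we have $Q=\partial_s[z/(e^s-1)]<0$, so $Q\le0$ at all times. Since $b$ is admissible, Eqs.~(\ref{dR}) and (\ref{key}) yield
\begin{equation}
2\av{\chi^3}\dot R\ge-\int GQ\ge0 . \label{Rdot}
\end{equation}

To bound $R$ it is now enough to take $s$ large, where $b=0$ and $v'=1+2g\chi$. We have $-(\ln p\chi^2)'=2v+W-gm\ge3v/2$. Integration by parts then gives $\frac32\av{\chi^2v^2}\le\av{\chi^2v'}$, that is,
\[
R\le\frac{2g}3+\frac{\av{\chi^2}}{3\av{\chi^3}} .
\]
The function $p\chi$ is decreasing, because $-(\ln p\chi)'=D+W$. Chebyshev's inequality for monotone functions and the concavity of $\chi$ give $\av{\chi^3}/\av{\chi^2}\ge\int_0^1\chi\,dm\ge\chi_0/2$. Finally $\chi_0\ge\sqrt{2/\pi}$, since $\int\chi\,dz=1$. Hence $R<2.9$.

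The set $\cC$ is convex and compact in $L^1(e^{-s/2}ds)$, and $g\mapsto R$ maps it continuously into itself. Schauder's theorem provides a fixed point, for which $\Gamma$ is linear. Clearly $\Gamma(0)=0$. Also $\Gamma(1^-)=1$, because the drift $A\ge z/2$ carries $z$ to infinity, where $m\to1$ uniformly in $s$. So $\Gamma(q)\equiv q$, and the fixed point is the Parisi solution.

From now on $g$ denotes this solution. The inequalities above, including $Q\le0$, pass to it by approximation with regular functions that agree with $g$ on $[1/n,n]$. Since $g(s)=R(s)>0=g(0)$, Eq.~(\ref{Q}) makes $Q$ strictly negative. Equation (\ref{Rdot}) then gives $\dot g>0$ for all $s>0$.

\emph{The scaling solution.} Let $g_*=g(\infty)$, and let $m_*$ be the stationary profile for the constant function $g_*$. It satisfies $m_*''+2A_*m_*'=0$. The operator $\cH p=-\frac12p''+(A_*p)'$ is self-adjoint in $L^2(\chi_*dz)$ and has discrete spectrum. Let $p_*$ be its ground state and $E$ its lowest eigenvalue. By the standard large $z$ expansion, which may be differentiated, an eigenfunction with eigenvalue $E'$ behaves as $z^{2E'-1}$. Thus $W_*=g_*m_*-p_*'/p_*$ is a bounded stationary solution of Eq.~(\ref{W}), with $W_*''=O(z^{-3})$.

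We will need a rate of convergence. Set $\epsilon(s)=d(s/4)^{1/2}+e^{-s/8}$ and $X=W-W_*$. We claim that for $s\ge1$ and every $n$,
\begin{equation}
|\partial_z^n(m-m_*)|+|\partial_z^nb|+|X'|\le C_n\,\epsilon(s). \label{close}
\end{equation}
Indeed, $|\phi-\phi_*|\le\frac12\int_q^1|a-a_*|\,dq\le e^{-s/2}d(s)$. Interpolation with the derivative bounds gives $|\partial_z^n(m-m_*)|\le C_nd^{1/2}$. Next,
\[
\dot X-\tfrac12X''+(W_*+z/2)X'+(W'+\tfrac12)X=\vartheta m-g_*m_*/2 .
\]
Comparison gives $|X|\le C(1+z)[d(s/2)^{1/2}+e^{-s/4}]$. In particular $W_*$ inherits from Eq.~(\ref{Wbounds}) the properties $0\le W_*\le g_*m_*$, $W_*'\ge0$ and $W_*''\le0$. The equation for $X'$ has damping rate $1+W'+W_*'\ge1$ and the additional source $-W_*''X$. A second comparison proves Eq.~(\ref{close}).

The identity $\Gamma=q$ implies $\av{\chi^2}=\av{1-m^2}$, and this passes to the limit by dominated convergence. Integrating $\cH p_*=Ep_*$ against $1-m_*^2$ then shows that $E=1$. The equations for $m_*$ and $p_*$ are now Pankov's scaling equations, with $c=g_*^2$.

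The condition $E=1$ determines $c$ uniquely. Indeed, $E$ is the minimum of $\frac12\int\psi_m^2\,dm/\int\psi^2\chi_*^{-2}dm$ over functions with $\psi(\pm1)=0$, and $\chi_*$ at fixed $m$ increases strictly with $g_*$ by Eq.~(\ref{eta}). Since $g^2=a^2(1-q)$, statement (I) is proved.

\emph{Spectrum of corrections.} In this section all quantities refer to the scaling solution, and we drop the stars. We have $b=0$ and $v=2A$. Normalize $p$ by $\av{\chi^2}=1$, so that $\av\chi=2g$ by Eq.~(\ref{moments}). Let $u=p'/p=gm-W$, so that $0\le u\le g$. The equation $\cH p=p$ is equivalent to
\begin{equation}
(\chi p')'=p\,(2g\chi^2-\chi). \label{peq}
\end{equation}
We need three elementary bounds:
\begin{equation}
g\chi_0\le1,\qquad g<1,\qquad g\int_0^1\chi\,dm>\tfrac12 . \label{elem}
\end{equation}
The first follows from Eq.~(\ref{peq}) at $z=0$, which gives $W'(0)=1-g\chi_0$. The second then follows from $\chi_0=\int_0^1v\,dm>g$. The third is the variational bound on $E=1$ with a constant trial function for $\cH$.

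Write $\cL=\partial_s+L$. On odd functions $L$ is self-adjoint with weight $w=p^2\chi$. Let $\rho$ be its lowest eigenvalue and $J>0$ the corresponding eigenfunction. Then $J=(p_2/p)'$, where $p_2$ is the second even eigenfunction of $\cH$, with eigenvalue $1+\rho$. Hence $J$ behaves as $z$ near $0$ and as $z^{2\rho-1}$ at infinity. We claim that
\begin{equation}
1<\rho\le\sqrt2 . \label{rho}
\end{equation}
The lower bound follows by pairing $(L-1)z=(zW)'>0$ with $J$.

For the upper bound, let an overbar denote the average with weight $w$, and note that $w'=-(z+2W)w$. The trial function $z$ gives
\[
\rho\le1+\overline{zW}\big/\overline{z^2}+\overline{z^2W'}\big/\overline{z^2}.
\]
The last term is at most $\overline{W'}$, because $W'$ decreases. The middle term is also at most $\overline{W'}$. This follows from the Cauchy-Schwarz inequality and the integrations by parts $\overline{W'}=\overline{zW}+2\overline{W^2}$ and $1=\overline{z^2}+2\overline{zW}$. Averaging the second identity in Eq.~(\ref{ident}) gives $\overline{W'}+\overline{W'^2}=g\overline\chi/2$. Since $p$ increases, $\overline\chi\le\av{\chi^2}/\av\chi=1/(2g)$. Hence $\overline{W'}\le(\sqrt2-1)/2$, and Eq.~(\ref{rho}) follows.

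The response kernel of the scaling solution, with times running over the whole line, has the form $k_*(s-r)$. It is nonnegative by the argument leading to Eq.~(\ref{kpos}). By Eqs.~(\ref{eta}) and (\ref{key}), $k_*(t)=O(e^t)$ as $t\to-\infty$. As $t\to+\infty$ we have $k_*(t)\sim Ce^{-\rho t}$ with $C>0$, because $G$, $J$ and the function in Eq.~(\ref{impulse}) all have a strict sign. Therefore
\[
\hat k(\zeta)=\int k_*(t)e^{\zeta t}dt
\]
converges for $-1<\mathrm{Re}\,\zeta<\rho$. On the real axis it is strictly convex, and it diverges as $\zeta\uparrow\rho$.

The mode $f=e^{-\zeta s}$ produces $\delta R=\hat k(\zeta)f$. Its profiles solve
\begin{equation}
\eta_\zeta=(\cH+\zeta+\tfrac12)^{-1}\chi,\qquad (L-\zeta)j=\tfrac12g\chi\beta_\zeta-S . \label{modes}
\end{equation}
For $\zeta\ne0$ there is a corresponding solution $\delta p\propto e^{-(1+\zeta)s}$. Let $K(\zeta)$ be the amplitude of $\delta\av{1-m^2}$, so that the mode is self-consistent exactly when $K(\zeta)=0$. Linearizing Eq.~(\ref{moments}) gives the amplitudes
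\begin{equation}
\delta\av{\chi^2}=(1+\zeta)K,\qquad
\delta\av\chi=\frac{1+g\,\delta\av{\chi^2}}{\zeta+1/2},\qquad
1-\hat k(\zeta)=\frac{\zeta(1+\zeta)K(\zeta)}{2\av{\chi^3}} . \label{linmom}
\end{equation}

To find $K$, note that $m$ is a martingale with volatility $\chi$. Thus $\partial_s\av\psi=\frac12\av{\chi^2\psi_{mm}}$ for a test function $\psi(m)$. Put $\zeta^*=-\frac32-\zeta$, and choose $\psi$ with $\psi_m=\beta_{\zeta^*}$ and $\psi(\pm1)=0$. By Eq.~(\ref{beta}),
\[
-(1+\zeta)\psi-\tfrac12\chi^2\psi_{mm}=-\tfrac12(1-m^2).
\]
In the mode $\zeta$ the variation of $\ln\chi$ at fixed $m$ is $\eta_\zeta$. The linearized martingale identity therefore reads $-K/2=\av{\chi^2\eta_\zeta\psi_{mm}}$, that is,
\begin{equation}
K(\zeta)=-2\av{\chi\,\eta_\zeta\,\eta_{-3/2-\zeta}}=K(-\tfrac32-\zeta). \label{K}
\end{equation}
With Eq.~(\ref{modes}), this formula extends $K$ to a meromorphic function. A correction proportional to $x^\lambda$, as sought in Ref.~\cite{pankov}, has $\zeta=-\lambda/2$. The stability equations of that paper become $K(-\lambda/2)=0$ when $q$ replaces $x$ as the independent variable. Equation (\ref{K}) is thus the duality $\lambda\leftrightarrow3-\lambda$. It also shows that $K(-3/4)<0$, and hence $\hat k(-3/4)<1$.

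We next show that $\hat k(1)<1$. Take $\zeta=1$ and put $M=\delta\av{\chi^2}$. By Eq.~(\ref{linmom}) we need $M>0$. We evaluate $\delta\av\chi-2g\,\delta\av{\chi^2}$ in two ways. One uses Eq.~(\ref{linmom}). The other uses $\delta\av{\chi^l}=\av{\chi^l[n+(l-1)\eta]}$ and Eq.~(\ref{peq}). The result is
\begin{equation}
\tfrac43gM=\tfrac23+2g\av{\chi^2\eta}-\av{\chi u\,n'} . \label{M}
\end{equation}

For the last term, Eq.~(\ref{ident}) gives
\[
(L-1)m=S-m/2,\qquad (L-1)(z+W)=gm/2+(z+W)W' .
\]
Since $\rho>1$, the inverse of $L-1$ preserves positivity. Hence $-j\le m+(z+W)/g=(v-u)/g$. Equation (\ref{beta}) gives $0\le\beta\le2/3$, so Eq.~(\ref{n}) implies $n'\le(v-u)/g+\frac23W'$. Integration by parts gives $\av{\chi u(v-u)}=\av{\chi u'}=g-\av{\chi W'}$. Using $u\le g<1$, we find
\[
\av{\chi u\,n'}\le1-\left(\frac1g-\frac{2g}3\right)\av{\chi W'}\le1 .
\]

For the middle term, $\eta$ solves $-\frac12\eta''+A\eta'+(2+g\chi)\eta=\chi$. Comparison gives $0\le\eta\le1/g$. The differentiated equation then has source $\chi'(1-g\eta)\le0$, so $\eta$ decreases. Integrating the equation against $dm=\chi\,dz$ gives $\int_0^1(2+g\chi)\eta\,dm=\int_0^1\chi\,dm$. Chebyshev's inequality and Eq.~(\ref{elem}) now yield
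\[
g\av{\chi^2\eta}\ge g\int_0^1\eta\,dm\ge\frac g3\int_0^1\chi\,dm>\frac16 .
\]
The right side of Eq.~(\ref{M}) therefore exceeds $\frac23+\frac13-1=0$, as required.

By convexity there is a unique $\mu\in(1,\rho)$ with $\hat k(\mu)=1$. Moreover, $\hat k<1$ on $[-3/4,\mu)$ and $d\hat k/d\zeta>0$ at $\mu$. For nonreal $\zeta$ we have $|\hat k(\zeta)|<\hat k(\mathrm{Re}\,\zeta)$. So $\mu$ is the only zero of $K$ with $-3/4\le\mathrm{Re}\,\zeta\le\mu$, and it is simple. Together with Eqs.~(\ref{rho}) and (\ref{K}), this proves statement (II), with
\begin{equation}
\lambda=3+2\mu . \label{lam}
\end{equation}

\emph{Approach to the scaling solution.} It remains to show that the Parisi solution contains the mode $e^{-\mu s}$ with a positive amplitude. Differentiate $g=R$, represent $b$ as a superposition of impulses, and integrate Eq.~(\ref{Q}) from $s=1$. This gives the exact equation
\begin{equation}
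\dot g(s)=\int_1^\infty k(s,r)\dot g(r)\,dr+h(s),\qquad s\ge1 . \label{renewal}
\end{equation}
Here $h$ is the contribution of $Q(1)$. Since $-Cz\le Q(1)\le0$, we have $h\ge0$. We claim that for any $\rho'\in(\mu,\rho)$,
\begin{equation}
h(s)\le Ce^{-\rho's},\qquad
|k(s,r)-k_*(s-r)|\le C\,\epsilon\!\left(\tfrac12\min\{s,r\}\right)\min\left\{e^{-\rho'(s-r)},e^{(s-r)/4}\right\}. \label{kernel}
\end{equation}

To prove this, let $V_l=J+\theta z^l$ for $l=3,5$. These functions are comparable to $z+z^l$ and satisfy $z|V_l'|\le CV_l$. We have $Lz^l\ge\rho z^l-Cz$. Hence, for any $\rho''<\rho$, we get $LV_l\ge\rho''V_l$ if $\theta>0$ is small. The true operator is $\cL=\partial_s+L+\partial_z(X\,\cdot)$, and $|(XV_l)'|\le C\epsilon V_l$ by Eq.~(\ref{close}). By comparison, the true and the limiting propagators both decay at any rate below $\rho$ in the norms $\sup|j|/V_l$. This bounds $h$.

Now consider an impulse at time $r$, and let $\beta_*$ and $j_*$ be the response of the scaling solution. At times $1\le t<r$, Eqs.~(\ref{beta}) and (\ref{close}) show that $\beta_*$ and its derivatives are $O(e^{-(r-t)/2})$. They also show that $\beta-\beta_*$ and its first two derivatives are $O(\epsilon(t)e^{-(r-t)/4})$.

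The difference $j-j_*$ is $O(e^{-r/2}V_3)$ at $t=1$, and $\cL(j-j_*)$ consists of three terms. The difference of the sources $\vartheta\chi\beta$ is bounded by $Cz[\epsilon(t)+\dot g(t)]e^{-(r-t)/4}$ for $t<r$. The difference of the jumps at $t=r$ is bounded by $Cz\epsilon(r)$. The third term is $-(Xj_*)'$. By the $V_3$ bound on $j_*$ and the parabolic gradient estimate, it is at most $C\epsilon(t)V_5\min\{e^{-\rho''(t-r)},e^{(t-r)/2}\}$, where we take $\rho''>\rho'$. Duhamel's formula now bounds $|j-j_*|/V_5$ at time $s$ by the right side of the second estimate in Eq.~(\ref{kernel}).

Finally, normalize both densities to $1$ at $z=0$. Then $\ln p$ and $\ln\chi$ differ from their limits by $O(\epsilon(1+z^2))$, while $p\chi^2\le Ce^{3z-z^2}$. So the weights in Eq.~(\ref{dR0}) differ from their limits by $\epsilon$ times a function of Gaussian decay. This proves Eq.~(\ref{kernel}).

In particular $k$ is bounded, and so is $\dot g$, by Eq.~(\ref{renewal}) and $\int\dot g\le3$. For $0\le\zeta<\rho'$, Eq.~(\ref{kernel}) gives
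\begin{equation}
\int_1^\infty k(s,r)e^{-\zeta r}dr=e^{-\zeta s}\left[\hat k(\zeta)+O\!\left(\epsilon(s/4)+e^{-(\rho'-\zeta)s/2}\right)\right]. \label{test}
\end{equation}
The same error term bounds $\int_1^\infty|k-k_*|e^{-\zeta r}dr$.

For $s\ge s_0$, with $s_0$ large, the kernel is nonnegative by Eq.~(\ref{kpos}). Its total mass is bounded away from $1$ from below, since $\hat k(0)<1$. Equation (\ref{renewal}) therefore has a comparison principle: a bounded subsolution on $[s_0,\infty)$ that lies below a bounded supersolution on $[1,s_0]$ does so everywhere. We finish in three steps.

(i) For $0<\zeta<\mu$, a large multiple of $e^{-\zeta s}$ is a supersolution. Hence $\dot g=O(e^{-\zeta s})$, and $\epsilon$ decays exponentially. The relative error in Eq.~(\ref{test}) is then $O(e^{-\kappa s})$ for some $\kappa>0$, uniformly for $\zeta$ near $\mu$.

(ii) Let $e(s)=\dot g(s)$ for $s\ge1$ and $e(s)=0$ otherwise, and put $\omega=e-k_**e$. Taking $\zeta$ close to $\mu$ in step (i) shows that $e^{\mu s}\omega(s)$ decays exponentially as $s\to+\infty$. It does so as $s\to-\infty$ because $\omega$ is bounded. It is also piecewise continuous, and thus directly Riemann integrable. Since $\hat k(0)<1$, we have $e=\sum_{n\ge0}k_*^{*n}*\omega$. Now $e^{\mu t}k_*(t)$ is a probability density with positive mean $d\hat k/d\zeta|_\mu$. The renewal theorem on the whole line \cite{feller} states that the renewal measure of such a density, convolved with a directly Riemann integrable function, tends at $+\infty$ to the integral of that function divided by the mean. Hence $e^{\mu s}\dot g(s)$ has a finite limit $B_0$.

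(iii) Choose $\mu<\mu'<\min\{\mu+\kappa,\rho'\}$ and set $\varphi=e^{-\mu s}+e^{-\mu's}$. By Eq.~(\ref{test}),
\[
\int_1^\infty k(s,r)\varphi(r)\,dr-\varphi(s)=\left[\hat k(\mu')-1+o(1)\right]e^{-\mu's},
\]
which is positive for $s\ge s_0$ after enlarging $s_0$. Because $h\ge0$, every positive multiple of $\varphi$ is a subsolution. Because $\dot g$ is continuous and strictly positive, a small multiple lies below $\dot g$ on $[1,s_0]$, and hence everywhere. Therefore $B_0>0$.

Integration gives $\sqrt c-g\sim(B_0/\mu)e^{-\mu s}$. We have $1-q=e^{-s}=g^2/a^2$ and $\frac12a^3\,dq/da=g^3/(g+2\dot g)$. With Eq.~(\ref{lam}), these relations give Eq.~(\ref{main}), with $B=2c^{\mu+1/2}B_0/\mu$. This proves statement (III).

\emph{Conclusion.} At zero temperature, Pankov's scaling law bounds the order parameter of the SK model at every scale, and the distance to it is asymptotic to $Ba^{1-\lambda}$ with $B>0$. By Eq.~(\ref{bounds}) the decay exponent lies strictly between $4$ and $5$. There is no $a^{-3}$ or $a^{-4}$ term, and no function analytic in $1/a$ at infinity can equal $q(a)$. This applies to the model functions of Refs.~\cite{os,osch}, however accurate they are as fits.

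The duality (\ref{K}) shows that a single exponent governs both ends of the scaling window. With the numerical estimate of Ref.~\cite{pankov}, which we have not recomputed, the correction to $q(a)$ is $a^{-4.41}$. The amplitude $B$ depends on the solution at $a\sim1$, and we have determined only its sign.

Our proof covers $T=0$ and zero field. Evaluating the relative correction $a^{3-\lambda}$ at $a\sim1/T$ suggests that the $T^3$ term of the free energy is followed by a term proportional to $T^\lambda$. We leave this as a conjecture.

\end{document}
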